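\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\FC{\mathcal FC_b^\infty}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\begin{document}

\begin{center}
{\bf\Large Kolmogorov equations for the stochastic porous media equation:
arbitrary trace class noise and the sharp energy condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{5mm}

{\bf Abstract}. We consider the stochastic porous medium equation with a
nonlinearity growing like $|s|^r$ and additive noise whose covariance is any
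trace class operator on $H=H^{-1}$. We prove that its Kolmogorov operator,
defined on smooth cylindrical functions, is essentially $m$-dissipative on
$L^2(H,\mu)$, where $\mu$ is the invariant measure. This follows from a
criterion for infinitesimally excessive measures which does not require the
drift to take values in $H$. On $L^1$ it suffices that the energy
$\int|x|^{r+1}d\xi$ be integrable. A convex integration argument shows that the
exponent $r+1$ cannot be lowered.

\vskip .1cm
\noindent {\bf 2020 Mathematics Subject Classification}:
60H15, 47D07, 35R15, 76S05.

\section{Introduction}

Let $\Delta$ be the Dirichlet Laplacian on a bounded open set $D\subset\R^d$.
Adding noise to the porous medium equation $\partial_tX=\Delta\Psi(X)$
(see \cite{V07}) leads to
\begin{equation}\label{e1.1}
dX_t=\Delta\Psi(X_t)\,dt+\sqrt C\,dW_t,\quad t\ge0,
\end{equation}
for which we refer to the monograph \cite{BDR16}. This paper is about the
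Kolmogorov equation associated with \eqref{e1.1}. We begin with the notation
and the hypotheses.

The state space is $H:=H^{-1}(D)$, with norm $|\cdot|$ and inner product
$\langle\cdot,\cdot\rangle$, and $W$ is a cylindrical Wiener process in $H$.
We write $\|\cdot\|_s$ for the norm of $L^s(D)$ and $(g,x):=\int_Dg\,x\,d\xi$.
Thus $\langle\Delta g,x\rangle=-(g,x)$ and $|(g,x)|\le\|g\|_{H^1_0}|x|$ for
$g\in H^1_0(D)$. Let $\{e_k\}$ be an orthonormal basis of $H$ with
$-\Delta e_k=\gamma_ke_k$, $\gamma_k\uparrow\infty$; each $e_k$ is a bounded
function. Throughout we assume:

\begin{itemize}
\item[(H1)] {\it $C$ is a symmetric nonnegative trace class operator on $H$.}
\item[(H2)] {\it $\Psi\colon\R\to\R$ is continuous and nondecreasing, and there
are $r\ge1$ and $c_0,c_1>0$ such that for all $s,t\in\R$}
$$
|\Psi(s)|\le c_1(1+|s|^r),\qquad
(\Psi(s)-\Psi(t))(s-t)\ge c_0|s-t|^{r+1}-c_1 .
$$
\end{itemize}
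Condition (H2) is implied by the following one, which is used in \cite{BBDR06}.
\begin{itemize}
\item[(H3)] {\it $\Psi\in C^1(\R)$ and
$\kappa_0|s|^{r-1}\le\Psi'(s)\le\kappa_1|s|^{r-1}+C_1$ for some $r>1$ and
$\kappa_0,\kappa_1,C_1>0$.}
\end{itemize}
We put
$$
\kappa:=\tfrac12\Tr C,\qquad \alpha:=r+1,\qquad \beta:=(r+1)/r,\qquad
V:=L^\alpha(D)\subset H.
$$

Let $\FC$ consist of the functions
$\varphi(x)=\tilde\varphi(\langle x,e_1\rangle,\dots,\langle x,e_m\rangle)$ with
$m\in\N$ and $\tilde\varphi\in C_b^\infty(\R^m)$. The gradient $D\varphi(x)$ in
$H$ is a finite combination of the $e_k$, so the Kolmogorov operator
\begin{equation}\label{e1.2}
N_0\varphi(x):=\tfrac12\Tr[CD^2\varphi(x)]-(\Psi(x),D\varphi(x)),
\quad\varphi\in\FC,
\end{equation}
makes sense for $x\in H\cap L^r(D)$. Let $\nu$ be a Borel probability measure
on $H$, concentrated on this set, with $N_0(\FC)\subset L^1(H,\nu)$. It is
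called \emph{infinitesimally excessive} if for some $\lambda_\nu\ge0$
\begin{equation}\label{e1.3}
\int_HN_0\varphi\,d\nu\le\lambda_\nu\int_H\varphi\,d\nu
\quad\hbox{for all nonnegative }\varphi\in\FC,
\end{equation}
and \emph{infinitesimally invariant} if $\int N_0\varphi\,d\nu=0$ for all
$\varphi\in\FC$; in that case we take $\lambda_\nu=0$. We say that $\nu$ has
\emph{finite energy} if $\int\|x\|_{r+1}^{r+1}\,\nu(dx)<\infty$.

The problem is to decide whether the closure of $N_0$ generates a
$C_0$-semigroup on $L^p(H,\nu)$, that is, whether $N_0$ is essentially
$m$-dissipative up to a constant shift. If so, the Kolmogorov equation is well
posed, and no other $C_0$-semigroup on $L^p(H,\nu)$ has a generator extending
$N_0$ (see \cite{E99}).

Extending \cite{DR02} and \cite{DR04}, Barbu, Bogachev, Da Prato and R\"ockner
\cite[Theorem 4.1]{BBDR06} solved this problem for $p=2$, on the larger domain
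$C_b^2(H)$. They assume (H3), that $C$ is diagonal in $\{e_k\}$ with
$\sum_k\langle Ce_k,e_k\rangle\|e_k\|_\infty^2<\infty$, and that
\begin{equation}\label{e1.4}
\int_H\|\Psi(x)\|_{H^1_0}^2\,\nu(dx)<\infty .
\end{equation}
Condition \eqref{e1.4} says that the drift belongs to $L^2(H,\nu;H)$. It is what
makes their Yosida approximations converge, and for such smooth noise an
infinitesimally invariant measure satisfying it was found in \cite{BDR04}.
The equation itself is well posed and ergodic for much rougher noise
\cite{DRRW06,LR15}, and the invariant measures have been studied in
\cite{RW07,W07}. But then \eqref{e1.4} is lost: for space-time white noise on an
interval, no infinitesimally excessive measure satisfies it
(Remark \ref{r2.2}).

Kolmogorov equations for SPDE in variational form are treated in \cite{BD06},
and \cite{MS20} proves essential $m$-dissipativity on $L^1$ for semilinear
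equations with monotone drift. For $L^p$-uniqueness in a semilinear singular
model see \cite{N26}. Uniqueness of probability solutions to Fokker--Planck
equations, which corresponds to $p=1$, can be approached by duality
\cite{BDR11} or by superposition principles \cite{T16,D20}. For $p>1$ one must
also exclude signed solutions with unbounded density, and we know of no earlier
result of this kind for \eqref{e1.1} with general trace class noise.

We prove three results. First (Theorem \ref{t4.1}), essential $m$-dissipativity
on $L^2(H,\nu)$ holds for every trace class $C$ whenever
$\Psi(x)=g_1(x)+g_2(x)$ with
$$
\int_H\Bigl(\exp\bigl(\delta\|g_1(x)\|_\beta^\beta\bigr)
+\|g_2(x)\|^2_{H^1_0}\Bigr)\nu(dx)<\infty\quad\hbox{for some }\delta>0 .
$$
The case $g_1=0$ contains the theorem of \cite{BBDR06}. For $1\le p<2$ a
polynomial moment of $g_1$ is enough, and for $p=1$ finite energy is enough.

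Second (Theorem \ref{t5.1}), every infinitesimally invariant measure of finite
energy is invariant for \eqref{e1.1}, and its energy is exponentially
integrable. Hence \emph{for every trace class $C$ and every invariant measure
$\mu$, the space $\FC$ is a core of the generator in $L^2(H,\mu)$}, with no
hypothesis beyond (H1) and (H2).

One might hope to dispense with the energy condition altogether and assume only
that $N_0$ maps $\FC$ into $L^2(H,\nu)$. Our third result (Theorem \ref{t6.1})
is that this is false, for every $C$, even for $\Psi(s)=|s|^{r-1}s$ with $r>1$.
Moreover, within the class (H3) the exponent $r+1$ is sharp: for each $q<r+1$,
exponential integrability of $\|x\|_q^q$ does not suffice, even when $p=1$.

The first result is proved by replacing the resolvent with a subsolution whose
defect has height about $\Lambda$ and integral about $1/\Lambda$. We use
sup-convolution \cite{CIL92}, followed by an obstacle problem for the second
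order part of $N_0$. The latter step adapts an observation from \cite{CKSS96} on
sup-inf convolutions for uniformly elliptic equations: off the contact set, the
second order term dominates. The final summation over $\Lambda$ is in the spirit
of Lipschitz truncation \cite{L93} and of the borderline Jacobian estimates in
\cite{IS92}. The counterexample uses convex integration \cite{MSv03} with
staircase laminates \cite{F03,AFS08}, which were applied to the $p$-Laplacian in
\cite{CT22}. The closest construction is that of Dong and Li \cite{DL26} for
linear parabolic equations in one space dimension, where the two kinds of
splitting are also realized by oscillations in space and in time.

In \S2 we collect basic facts on the reference measures and on \eqref{e1.1}.
The subsolutions are constructed in \S3 and used in \S4. Invariant measures are
the subject of \S5. The counterexample is in \S6, and its deterministic building
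block is in the Appendix.

Finally, we note what is not settled here. We do not know whether
Theorem \ref{t5.1} extends to $p>2$ for all $C$, nor whether, for non-invariant
$\nu$ and $p=2$, the exponential moment can be replaced by a polynomial one.
For the pure power we do not determine the critical exponent $q$.

\section{Reference measures and the transition semigroup}

The following lemma is of a standard type (cf.\ \cite[Appendix B]{E99}).

\begin{Lemma}\label{l2.1}
Let $1\le p<\infty$ and let $\nu$ be infinitesimally excessive with
$N_0(\FC)\subset L^p(H,\nu)$. Then $N_0$ is well defined on $\nu$-classes and
$N_0-\lambda_\nu/p$ is dissipative on $L^p(H,\nu)$. The closure $N_p$ of $N_0$
satisfies, for $g\in D(N_p)$ and $\lambda>\lambda_\nu$,
\begin{equation}\label{e2.1}
\int_{\{g\ge0\}}(N_p-\lambda)g\,d\nu\le0,\qquad
(\lambda-\lambda_\nu)\|g\|_{L^1(\nu)}\le\|(\lambda-N_p)g\|_{L^1(\nu)} .
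\end{equation}
\end{Lemma}
\begin{proof}
If $\chi\in C^\infty(\R)$ is convex and nonnegative, then
$N_0\chi(\varphi)\ge\chi'(\varphi)N_0\varphi$, so
\begin{equation}\label{e2.2}
\int_H\chi'(\varphi)N_0\varphi\,d\nu\le\lambda_\nu\int_H\chi(\varphi)\,d\nu,
\quad\varphi\in\FC .
\end{equation}
Suppose $\varphi=0$ $\nu$-a.e. Taking $\chi(s)=\varepsilon e^{\pm s/\varepsilon}$
and $\varepsilon\to0$ gives $\int N_0\varphi\,d\nu=0$. The same applies to
$\varphi\psi$ with $\psi\in\FC$, whence
$\int(\psi N_0\varphi+\langle CD\varphi,D\psi\rangle)d\nu=0$. The choice
$\psi=\varphi$ shows that $\sqrt CD\varphi=0$ a.e., and then $N_0\varphi=0$ a.e.
Dissipativity follows from \eqref{e2.2} with
$\chi(s)=(s^2+\varepsilon)^{p/2}$. If $\chi'$ is bounded, \eqref{e2.2} extends
to $D(N_p)$. We obtain \eqref{e2.1} by letting $\chi$ approximate $s^+$, with
$\chi'=1$ on $[0,\infty)$, and then $|s|$.
\end{proof}

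If $\nu$ has finite energy, then \eqref{e1.3}, and in the invariant case the
identity $\int N_0\varphi\,d\nu=0$, remain true for smooth cylindrical $\varphi$
of which only the second derivatives are assumed bounded. To see this, multiply
$\tilde\varphi$ by cut-offs $\chi(\cdot/k)$; all integrands are dominated by a
multiple of $1+\|x\|_\alpha^\alpha$.

\begin{Remark}\label{r2.2}
{\em If an infinitesimally excessive $\nu$ satisfies \eqref{e1.4}, then
$\sum_k\gamma_k^{1/2}\langle Ce_k,e_k\rangle<\infty$. Indeed, (H2) gives
$\int\|x\|_{2r}^{2r}\,d\nu<\infty$. The function
$\varphi(x)=\frac12\sum_{k\le m}\gamma_k^{1/2}\langle x,e_k\rangle^2$ satisfies
$\varphi(x)\le\gamma_1^{-1/2}\|x\|_2^2$ and $|D\varphi(x)|\le\|x\|_2$, so
\eqref{e1.3} yields
$$
\frac12\sum_{k\le m}\gamma_k^{1/2}\langle Ce_k,e_k\rangle\le
\int_H\Bigl(\lambda_\nu\gamma_1^{-1/2}\|x\|_2^2
+\|\Psi(x)\|_{H^1_0}\|x\|_2\Bigr)\nu(dx).
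$$
Space-time white noise on an interval corresponds to $C=(-\Delta)^{-1}$. Here
(H1) holds, but the series diverges.}
\end{Remark}

We recall the variational theory of \eqref{e1.1}; see
\cite[Example 4.1.11, Theorems 4.2.4 and 4.2.5, \S4.3]{LR15}. For every
$\mathcal F_0$-measurable $X_0\in L^2(\Omega;H)$ there is a unique continuous
adapted $H$-valued process $X$ with
$\E\int_0^T\|X_t\|_\alpha^\alpha\,dt<\infty$ for all $T$ and
\begin{equation}\label{e2.3}
\langle X_t,e_k\rangle=\langle X_0,e_k\rangle-\int_0^t(\Psi(X_s),e_k)\,ds
+\langle\sqrt CW_t,e_k\rangle,\quad k\in\N .
\end{equation}
The solutions $X^x$ with $X_0=x\in H$ form a Markov process. It\^o's formula for
the square of the norm gives, with constants $c,c'>0$,
\begin{gather}
c\,\E\int_0^t\|X^x_s\|_\alpha^\alpha\,ds\le|x|^2+c't,\label{e2.4}\\
\frac{d}{dt}|X^x_t-X_t^y|^2=-2\bigl(\Psi(X^x_t)-\Psi(X^y_t),X^x_t-X_t^y\bigr)\le0 .
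\label{e2.5}
\end{gather}
We write $P_tf(x):=\E f(X_t^x)$ and
$G_\lambda f:=\int_0^\infty e^{-\lambda t}P_tf\,dt$.

\section{Finite dimensional approximations}

Let $\Pi_m$ be the projection onto the span of $e_1,\dots,e_m$; it is orthogonal
in both $H$ and $L^2(D)$. For $t>0$ the operator $e^{t\Delta}$ maps $L^1$ into
$L^2$ and $L^2$ into $L^\infty$, and is compact on $L^2$. So we can choose
$m(n)\ge n$ such that $(I-\Pi_{m(n)})e^{\Delta/n}$ has norm at most $1/n$ from
$L^1(D)$ to $L^\infty(D)$. Put
$$
T_n:=\Pi_{m(n)}e^{\Delta/n},\qquad E_n:=\Pi_{m(n)}H,
$$
and give $E_n$ the inner product of $H$. The $T_n$ are symmetric for both
pairings, are contractions on $H$, and are uniformly bounded on $L^\alpha(D)$
and $L^\beta(D)$. They converge strongly to the identity in all three spaces.
Since $x\mapsto\Psi(x)$ is continuous from $L^\alpha(D)$ to $L^\beta(D)$, the
commutator $\Gamma_n(x):=T_n\Psi(x)-\Psi(T_nx)$ satisfies
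\begin{equation}\label{e3.1}
\lim_{n\to\infty}\|\Gamma_n(x)\|_\beta=0,\qquad
\|\Gamma_n(x)\|_\beta\le c(1+\|x\|_\alpha^r),\qquad x\in V.
\end{equation}
Define the continuous dissipative map $F_n\colon E_n\to E_n$ by
$\langle F_n(z),h\rangle=-(\Psi(z),h)$, $h\in E_n$, and set
$$
\mathcal A_nw:=\tfrac12\Tr[T_nCT_nD^2w],\qquad
L_nw:=\mathcal A_nw+\langle F_n,Dw\rangle .
$$
Note that $\frac12\Tr[T_nCT_n]\le\kappa$. For $w\in C_b^\infty(E_n)$ we have
$w\circ T_n\in\FC$ and
\begin{equation}\label{e3.2}
N_0(w\circ T_n)(x)=L_nw(T_nx)-\bigl(\Gamma_n(x),Dw(T_nx)\bigr),\quad x\in V.
\end{equation}

Fix $\lambda>0$ and $f\colon H\to\R$ such that
\begin{equation}\label{e3.3}
|f(x)|\le\lambda,\qquad|f(x)-f(y)|\le\lambda|x-y|,\qquad x,y\in H .
\end{equation}
In this section and the next, constants denoted by $c$ or $c_2$ do not depend on
$n$ or on the parameters $\Lambda,R$ introduced below. Let $Y^z$ be the solution
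of $dY=F_n(Y)dt+T_n\sqrt C\,dW$ with $Y_0=z\in E_n$, and let
$$
\varphi_n(z):=\E\int_0^\infty e^{-\lambda t}f(Y_t^z)\,dt .
$$
Then $|\varphi_n|\le1$, and $\varphi_n$ is $1$-Lipschitz because $F_n$ is
dissipative. The process
$e^{-\lambda t}\varphi_n(Y^z_t)+\int_0^te^{-\lambda s}f(Y^z_s)ds$ is a
martingale. Stopping it on leaving a small ball and using It\^o's formula, we
get the usual viscosity inequality: if $\chi\in C^2(E_n)$ and $\varphi_n-\chi$
has a local maximum at $y$, then
\begin{equation}\label{e3.4}
\lambda\varphi_n(y)-f(y)\le L_n\chi(y).
\end{equation}

\begin{Lemma}\label{l3.1}
For every $x\in H$ one has $\varphi_n(T_nx)\to G_\lambda f(x)$ as $n\to\infty$.
\end{Lemma}
\begin{proof}
Let $X=X^x$, $Y=Y^{T_nx}$ and $Z=T_nX-Y$. By \eqref{e2.3} and (H2), for a.e.\ $t$,
\begin{align*}
\frac12\frac d{dt}|Z|^2&=-(\Gamma_n(X),Z)-(\Psi(T_nX)-\Psi(Y),Z)\\
&\le\|\Gamma_n(X)\|_\beta\|Z\|_\alpha-\bigl(c_0\|Z\|_\alpha^\alpha-c_1\vol D\bigr)^+\\
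&\le c\bigl(\|\Gamma_n(X)\|_\beta+\|\Gamma_n(X)\|_\beta^\beta\bigr).
\end{align*}
Since $Z_0=0$, \eqref{e3.1} and dominated convergence give $Z_t\to0$ a.s. Hence
$Y_t\to X_t$ a.s.\ for every $t$.
\end{proof}

For $\Lambda,R\ge1$ consider the open set
$$
O_n:=\bigl\{z\in E_n:\ |(\Psi(z),h)|<2R^{1/\beta}\|h\|_\alpha+\Lambda R|h|
\ \hbox{ for all }h\in E_n\setminus\{0\}\bigr\}.
$$
The next proposition is the main step of the paper. What matters is that its
bounds do not depend on the dimension of $E_n$.

\begin{Proposition}\label{p3.2}
There are $w_j\in C_b^\infty(E_n)$, $j\in\N$, such that on $E_n$
\begin{equation}\label{e3.5}
|w_j|\le1,\qquad|Dw_j|\le2,\qquad\|Dw_j\|_\alpha\le c\Lambda R^{1/\alpha},
\qquad|\mathcal A_nw_j|\le c\Lambda R,
\end{equation}
and at every point of $O_n$
\begin{equation}\label{e3.6}
\liminf_{j\to\infty}w_j\ge\varphi_n,\qquad
\liminf_{j\to\infty}\,(L_nw_j-\lambda w_j+f)\ge-2\lambda/\Lambda .
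\end{equation}
\end{Proposition}
\begin{proof}
We drop the index $n$. We use Alexandrov's theorem \cite[\S6.4]{EG92}: a
semiconvex function has a second order Taylor expansion at almost every point,
with Hessian equal to the density of the absolutely continuous part of its
distributional Hessian.

\emph{Step 1: sup-convolution.} Let
$$
u(z):=\max_{y\in E}\Bigl\{\varphi(y)-\frac\Lambda2|z-y|^2\Bigr\}.
$$
Then $u$ is semiconvex and $u\ge\varphi$. Since $\varphi$ is $1$-Lipschitz,
every maximizer $y$ for $z$ satisfies $|y-z|\le2/\Lambda$. Suppose that $u$ has
a second order expansion at $z$. Then $Du(z)=\Lambda(y-z)$, and
$\varphi(y+k)-\varphi(y)\le u(z+k)-u(z)$ for all $k\in E$. We apply \eqref{e3.4}
to the Taylor polynomial of $u$ plus $\varepsilon|k|^2$, let $\varepsilon\to0$,
and use $\langle F(y)-F(z),y-z\rangle\le0$:
$$
\lambda\varphi(y)-f(y)\le\mathcal Au(z)+\langle F(y),Du(z)\rangle\le Lu(z).
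$$
As $u(z)\le\varphi(y)$ and $f(y)\le f(z)+2\lambda/\Lambda$, we obtain
\begin{equation}\label{e3.7}
Lu-\lambda u+f\ge-2\lambda/\Lambda\quad\hbox{a.e.\ on }E .
\end{equation}

Next we estimate the maximizers in $L^\alpha(D)$. Let $z'\in O$ and let $y$ be a
maximizer for $z'$. Inequality \eqref{e3.4} with
$\chi=\frac\Lambda2|\cdot-z'|^2$ gives $(\Psi(y),y-z')\le\kappa+2\lambda$. By
(H2) and the definition of $O$,
\begin{align*}
c_0\|y-z'\|_\alpha^\alpha-c_1\vol D&\le(\Psi(y)-\Psi(z'),y-z')\\
&\le\kappa+2\lambda+2R^{1/\beta}\|y-z'\|_\alpha+2R .
\end{align*}
Young's inequality gives $\|y-z'\|_\alpha^\alpha\le cR$. Similarly, for
$z,z'\in O$,
$$
c_0\|z-z'\|_\alpha^\alpha-c_1\vol D\le4R^{1/\beta}\|z-z'\|_\alpha+2\Lambda R|z-z'|,
$$
so $\|z-z'\|_\alpha^\alpha\le cR(1+\Lambda|z-z'|)$. Let $\Sigma$ be the set of
all maximizers for points of $O$. The two estimates and $|y-z'|\le2/\Lambda$
imply
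\begin{equation}\label{e3.8}
\|z-y\|_\alpha\le c_2R^{1/\alpha}(1+\Lambda|z-y|),\qquad z\in O,\ y\in\Sigma .
\end{equation}

\emph{Step 2: an extension of $u|_O$ with a global gradient bound.} Consider the
symmetric compact convex set
$$
B:=\{h\in E:\ |h|\le2,\ \|h\|_\alpha\le3c_2\Lambda R^{1/\alpha}\}
$$
and the functions
\begin{gather*}
\Xi(k):=\max_{h\in B}\Bigl\{\langle h,k\rangle-\frac{|h|^2}{2\Lambda}\Bigr\}
=\frac\Lambda2|k|^2-\frac1{2\Lambda}\dist(\Lambda k,B)^2,\\
v(z):=\max\Bigl\{-1,\ \sup_{y\in\Sigma}\bigl[\varphi(y)-\Xi(z-y)\bigr]\Bigr\}.
\end{gather*}
Since $0\le\Xi(k)\le\frac\Lambda2|k|^2$, we have $|v|\le1$, and $v\ge u$ on $O$.
We claim that $v=u$ on $O$. Let $z\in O$, $y\in\Sigma$ and $k=z-y$. If
$\Lambda|k|\le2$, then $\Lambda k\in B$ by \eqref{e3.8}, so
$\Xi(k)=\frac\Lambda2|k|^2$. If $\Lambda|k|>2$, then $2k/|k|\in B$ by
\eqref{e3.8}, so $\Xi(k)\ge2|k|-2/\Lambda\ge|k|$, and therefore
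$\varphi(y)-\Xi(k)\le\varphi(z)$. In both cases $\varphi(y)-\Xi(k)\le u(z)$,
which proves the claim.

Let $\mathcal K$ be the class of $g\colon E\to\R$ such that
$g+\frac\Lambda2|\cdot|^2$ is convex and
$g(z+k)-g(z)\le\max_{h\in B}\langle h,k\rangle$ for all $z,k$. It contains
$-\Xi$ and the constants. It is stable under translation, addition of constants,
averaging, and pointwise suprema and limits when these are finite. Hence
$v\in\mathcal K$. Every $g\in\mathcal K$ is $2$-Lipschitz and satisfies
$Dg\in B$ a.e.\ and $\mathcal Ag\ge-\kappa\Lambda$ in distributions.

\emph{Step 3: an obstacle problem.} Put $M:=(6c_2+2+2\lambda)\Lambda R$. By the
definitions of $O$ and $B$,
\begin{equation}\label{e3.9}
|\langle F(z),h\rangle|+2\lambda\le M,\qquad z\in O,\ h\in B .
\end{equation}
For $\tau>0$ let $S_\tau g(z):=\E g(z+T_n\sqrt CW_\tau)$. Starting from $v$,
iterate the map $g\mapsto\max\{v,S_\tau g-M\tau\}$. The iterates increase, belong
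to $\mathcal K$, and lie between $v$ and $1$. Their limit $w^\tau\in\mathcal K$
satisfies
$$
\tau^{-1}(S_\tau w^\tau-w^\tau)\le M,\quad\hbox{with equality where }w^\tau>v .
$$
Along a sequence $\tau\to0$, the $w^\tau$ converge locally uniformly to some
$w\in\mathcal K$ with $v\le w\le1$. For $\chi\in C_c^\infty(E)$ we have
$\tau^{-1}(S_\tau\chi-\chi)\to\mathcal A\chi$ in $L^1(E)$, and $S_\tau$ is
symmetric. Hence $\mathcal Aw\le M$ in distributions, with equality on the open
set $\{w>v\}$. Thus the distribution $\mathcal Aw$ is a function with values in
$[-\kappa\Lambda,M]$, and it agrees a.e.\ with its pointwise version.

On $O$ we have $w\ge u\ge\varphi$. Almost everywhere on $O\cap\{w>v\}$,
\eqref{e3.9} gives $Lw-\lambda w+f\ge0$. At a point of $O\cap\{w=v\}$ the
function $w-u$ has the local minimum $0$. So $Dw=Du$ and $D^2w\ge D^2u$ at
almost every such point, and \eqref{e3.7} applies. Altogether
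$$
Lw-\lambda w+f\ge-2\lambda/\Lambda\quad\hbox{a.e.\ on }O .
$$
Let $w_j$ be the convolution of $w$ with a smooth probability density supported
in the ball of radius $1/j$. Then \eqref{e3.5} holds, because $B$ is convex and
$\mathcal A$ has constant coefficients. Since $O$ is open, $F$ and $f$ are
continuous, and $Dw$ is bounded, we also get \eqref{e3.6}.
\end{proof}

\section{Essential maximal dissipativity of $N_0$ on $L^p(H,\nu)$}

For $1\le p\le2$ we impose the following condition on $\nu$.

\begin{itemize}
\item[$(E_p)$] {\it There are Borel maps $g_1\colon H\to L^\beta(D)$ and
$g_2\colon H\to H^1_0(D)$ with $\Psi(x)=g_1(x)+g_2(x)$ for $\nu$-a.e.\ $x$, such
that $a:=\|g_1\|_\beta^\beta$ and $b:=\|g_2\|_{H^1_0}$ satisfy
$b\in L^p(H,\nu)$ and}
$$
\begin{cases}
a\in L^{p/(2-p)}(H,\nu)&\hbox{\it if }p<2,\\
e^{\delta a}\in L^1(H,\nu)\ \hbox{\it for some }\delta>0&\hbox{\it if }p=2 .
\end{cases}
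$$
\end{itemize}
It implies that $\nu(V)=1$, that $a\in L^p(H,\nu)$, and that
$N_0(\FC)\subset L^p(H,\nu)$. Every measure of finite energy satisfies $(E_1)$
with $g_2=0$.

\begin{Theorem}\label{t4.1}
Assume {\rm(H1)} and {\rm(H2)}. Let $1\le p\le2$ and let $\nu$ be an
infinitesimally excessive measure satisfying $(E_p)$. Then
$(N_0-\lambda_\nu/p,\FC)$ is essentially $m$-dissipative on $L^p(H,\nu)$.
Moreover, $P_tf$ is a $\nu$-version of $e^{tN_p}f$ for every bounded Borel
function $f$ and every $t\ge0$.
\end{Theorem}

Fix $\lambda>\lambda_\nu$ and $f$ as in \eqref{e3.3}. For $\Lambda,R\ge1$ put
$$
\Theta:=\Lambda a+b,\qquad A:=\{\Theta\le\Lambda R\}.
$$

\begin{Proposition}\label{p4.2}
Under the hypotheses of Theorem {\rm\ref{t4.1}} there is $\psi\in D(N_p)$ such
that $\psi\ge G_\lambda f$ a.e.\ on $A$, and such that
$\zeta:=f-(\lambda-N_p)\psi$ satisfies
\begin{equation}\label{e4.1}
|\zeta|\le c(\Lambda R+\Theta)\quad\nu\hbox{-a.e.},\qquad
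\|\zeta\|_{L^1(\nu)}\le\frac c\Lambda+c\int_{A^c}\Theta\,d\nu .
\end{equation}
\end{Proposition}
\begin{proof}
Let $\psi_{n,j}:=w_j\circ T_n$, with $w_j$ from Proposition \ref{p3.2}. By
\eqref{e1.2} and \eqref{e3.5}, $|\psi_{n,j}|\le1$ and, $\nu$-a.e.,
$$
|N_0\psi_{n,j}|\le c\Lambda R+c\Lambda R^{1/\alpha}a^{1/\beta}+2b
\le c(\Lambda R+\Theta)\in L^p(H,\nu).
$$
Order intervals in $L^p(H,\nu)$ are weakly compact, also for $p=1$, and the graph
of $N_p$ is weakly closed. Passing to subsequences, we let first $j\to\infty$ and
then $n\to\infty$. We obtain weak limits $\psi_n$ and $\psi$ in the graph of
$N_p$, and the first bound in \eqref{e4.1} follows.

By Fatou's lemma, lower bounds on pointwise lower limits pass to these weak
limits. So \eqref{e3.2} and \eqref{e3.6} show that, for a.e.\ $x$ with
$T_nx\in O_n$, we have $\psi_n(x)\ge\varphi_n(T_nx)$ and
$$
(N_p-\lambda)\psi_n(x)+f(T_nx)\ge-2\lambda/\Lambda
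-c\Lambda R^{1/\alpha}\|\Gamma_n(x)\|_\beta .
$$
For $x\in A$ we have $\|g_1(x)\|_\beta\le R^{1/\beta}$ and $b(x)\le\Lambda R$.
Since $\Psi(T_nx)\to\Psi(x)$ in $L^\beta(D)$, almost every $x\in A$ satisfies
$T_nx\in O_n$ for all large $n$. By \eqref{e3.1} and Lemma \ref{l3.1},
\begin{equation}\label{e4.2}
\psi\ge G_\lambda f,\qquad\zeta\ge-2\lambda/\Lambda\qquad\hbox{a.e.\ on }A .
\end{equation}

Let $\psi',\zeta'$ be obtained in the same way from $-f$, and let
$g:=\psi+\psi'$. Then $g\ge0$ a.e.\ on $A$ and $(N_p-\lambda)g=\zeta+\zeta'$.
The first inequality in \eqref{e2.1} gives
$$
\int_A(\zeta+\zeta')\,d\nu\le\int_{A^c}(|\zeta|+|\zeta'|)\,d\nu
\le c\int_{A^c}\Theta\,d\nu .
$$
By \eqref{e4.2} for $f$ and $-f$, we have
$|\zeta|\le\zeta+\zeta'+6\lambda/\Lambda$ on $A$. This proves the second bound in
\eqref{e4.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
By Lemma \ref{l2.1} and the Lumer--Phillips theorem, the first assertion follows
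if $(\lambda-N_0)(\FC)$ is dense. Let $\rho$ be an element of the dual of
$L^p(H,\nu)$ which annihilates this range. Then
\begin{equation}\label{e4.3}
\int_Hf\rho\,d\nu=\int_H\zeta\rho\,d\nu\quad\hbox{for all }\Lambda,R\ge1 .
\end{equation}
Multiples of functions satisfying \eqref{e3.3} are dense in $L^p(H,\nu)$, so it
suffices to show that this number is zero.

If $p=1$, choose $R=R(\Lambda)$ so that $\int_{A^c}\Theta\,d\nu\le1/\Lambda$.
Then $\zeta\to0$ in $L^1(H,\nu)$ as $\Lambda\to\infty$, as required.

For $p>1$ we use the estimates
\begin{gather}
J:=\int_{A^c}\Theta^p\,d\nu\le(2\Lambda)^p\int_{\{a>R/2\}}a^p\,d\nu
+2^p\int_{\{b>\Lambda R/2\}}b^p\,d\nu,\label{e4.4}\\
\int_{A^c}\Theta\,d\nu\le(\Lambda R)^{1-p}J.\label{e4.5}
\end{gather}
Let $1<p<2$. Put $k:=p/(2-p)$ and $R:=\Lambda^{(2-p)/(p-1)}$, so that
$R^{k-p}=\Lambda^p$ and $(\Lambda R)^{p-1}=\Lambda$. Since $a\in L^k(H,\nu)$,
\eqref{e4.4} shows that $J\to0$ as $\Lambda\to\infty$. By \eqref{e4.1} and
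\eqref{e4.5},
$$
\|\zeta\|_{L^1(\nu)}\le c/\Lambda,\qquad
\|\zeta\|_{L^p(\nu)}^p\le c(\Lambda R)^{p-1}\|\zeta\|_{L^1(\nu)}+cJ\le c .
$$
Hence $\zeta\to0$ weakly in $L^p(H,\nu)$, and \eqref{e4.3} vanishes.

Let $p=2$. We may assume $\delta\le1$. For $j\in\N$ take $\Lambda=2^j$ and
$R=12j/\delta$, and write $\zeta_j,A_j,J_j$ accordingly. Since
$\int_{\{a>R/2\}}a^2d\nu\le ce^{-\delta R/4}=ce^{-3j}$, we have $J_j\to0$. Thus
$$
\|\zeta_j\|_{L^1(\nu)}\le c2^{-j},\qquad|\zeta_j|\le cj2^j\ \hbox{ on }A_j,
\qquad\|1_{A_j^c}\zeta_j\|_{L^2(\nu)}\to0 .
$$
Let $\eta>0$ and $s_j:=2^j\int(|\rho|-\eta2^j)^+d\nu$. From \eqref{e4.3} and
$|\rho|\le\eta2^j+(|\rho|-\eta2^j)^+$ we get
$$
\Bigl|\int_Hf\rho\,d\nu\Bigr|\le c\eta+cjs_j+o(1)\quad\hbox{as }j\to\infty .
$$
But $\sum_js_j\le2\eta^{-1}\int\rho^2d\nu<\infty$, so $\liminf_jjs_j=0$. As $\eta$
is arbitrary, \eqref{e4.3} vanishes in this case too.

It remains to identify the semigroup. For any of the above $p$, choose
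$R(\Lambda)$ as in the case $p=1$ and let $\Lambda\to\infty$. Then
$\nu(A^c)\to0$, and $\psi\to(\lambda-N_p)^{-1}f$ in $L^1(H,\nu)$ by
\eqref{e2.1}. Hence $(\lambda-N_p)^{-1}f\ge G_\lambda f$ a.e., and replacing $f$
by $-f$ gives equality. This holds for all $\lambda>\lambda_\nu$ and, by
linearity, for all bounded Lipschitz $f$. Uniqueness of Laplace transforms gives
$e^{tN_p}f=P_tf$ a.e.\ for such $f$. A monotone class argument extends this to
bounded Borel $f$.
\end{proof}

\begin{Remark}\label{r4.3}
{\em The measures considered in \cite{BBDR06} satisfy $(E_2)$ with $g_1=0$. For
them $(N_0-\lambda_\nu/2,C_b^2(H))$ is a dissipative extension of our operator
\cite[Proposition 2.4]{BBDR06}, so it has the same closure. Thus
Theorem \ref{t4.1} contains \cite[Theorem 4.1]{BBDR06}. It also shows that the
semigroup is given by a Markov process with continuous paths, as was proved for
$r\ge2$ in \cite[Theorem 5.1]{BBDR06}.}
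\end{Remark}

\section{Invariant measures}

For $x\in V$ let
$$
\Phi(x):=\int_D\int_0^{x(\xi)}\Psi(s)\,ds\,d\xi .
$$
By (H2), $\Phi$ is convex and continuous on $V$, $\Phi(0)=0$, and
\begin{equation}\label{e5.1}
\Phi(x)\le c(1+\|x\|_\alpha^\alpha),\qquad
\|x\|_\alpha^\alpha+\|\Psi(x)\|_\beta^\beta\le c(1+\Phi(x)^+).
\end{equation}

\begin{Theorem}\label{t5.1}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[{\rm(i)}] A probability measure is invariant for $(P_t)$ if and only if it
is infinitesimally invariant and has finite energy. There is at least one such
measure, and exactly one if {\rm(H3)} holds.
\item[{\rm(ii)}] Every such measure $\mu$ satisfies
\begin{equation}\label{e5.2}
\int_He^{\tau\Phi}\,d\mu\le\frac1{1-\tau\kappa}
\quad\hbox{for }\tau\ge0\hbox{ with }\tau\kappa<1 .
\end{equation}
\item[{\rm(iii)}] For every such $\mu$ and $1\le p\le2$, the operator $(N_0,\FC)$
is essentially $m$-dissipative on $L^p(H,\mu)$, and its closure generates
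$(P_t)$.
\end{enumerate}
\end{Theorem}

Existence and uniqueness of the invariant measure are known \cite{DRRW06}, and
exponential integrability of the weaker quantity $|x|^{r+1}$ appears in
\cite{W07}. The range of $\tau$ in \eqref{e5.2} cannot be enlarged. Indeed, for
$\Psi(s)=s$ and $C$ a multiple of the projection onto $e_1$, the integral equals
$(1-\tau\kappa)^{-1/2}$.

\begin{proof}
(i) Let $\mu$ be infinitesimally invariant with finite energy. Then
$\int N_1g\,d\mu=0$ for all $g\in D(N_1)$, so $\mu$ is invariant by
Theorem \ref{t4.1} with $p=1$. Conversely, let $\mu$ be invariant. By
\eqref{e2.4}, for all $k,t>0$,
$$
\int_H\bigl(\|x\|_\alpha^\alpha\wedge k\bigr)\,\mu(dx)\le
\int_H\Bigl(\frac{|x|^2+c't}{ct}\wedge k\Bigr)\mu(dx).
$$
Letting $t\to\infty$ and then $k\to\infty$ shows that $\mu$ has finite energy.
It is infinitesimally invariant by \eqref{e2.3} and It\^o's formula.

Existence follows from the Krylov--Bogoliubov theorem, using \eqref{e2.4},
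\eqref{e2.5} and the compactness of $V\subset H$. Under (H3) the derivative in
\eqref{e2.5} is at most $-c|X_t^x-X_t^y|^{r+1}$. So
$|X_t^x-X_t^y|\le ct^{-1/(r-1)}$, which gives uniqueness.

(ii) Fix $t\ge0$. Let $K:=\{z\in E_n:\Phi(z)\le t\}$, a compact convex set
containing $0$, and let $\pi$ be the nearest point projection of $E_n$ onto $K$.
The function $\theta:=\frac12\dist(\cdot,K)^2$ has the $1$-Lipschitz gradient
$z-\pi(z)$. Its mollifications $\theta_j$ therefore satisfy
$\mathcal A_n\theta_j\le\kappa$. If $\Phi(z)<t$, then $\mathcal A_n\theta_j(z)=0$
for large $j$. By convexity of $\Phi$,
$$
(\Psi(z),z-\pi(z))\ge(\Phi(z)-t)^+,\quad z\in E_n .
$$
As noted in \S2, $\int N_0(\theta_j\circ T_n)\,d\mu=0$. Using \eqref{e3.2} and
letting $j\to\infty$, we find
\begin{multline*}
\int_H(\Phi(T_nx)-t)^+\mu(dx)\le\kappa\,\mu\bigl(\Phi\circ T_n\ge t\bigr)\\
+\int_H\|\Gamma_n(x)\|_\beta\,\|T_nx-\pi(T_nx)\|_\alpha\,\mu(dx).
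\end{multline*}
By \eqref{e5.1}, $\pi(T_nx)$ is bounded in $V$ uniformly in $n$ and $x$. So the
last integral tends to zero, by \eqref{e3.1} and dominated convergence. Since
$\Phi(T_nx)\to\Phi(x)$ on $V$, we arrive at
$$
I(t):=\int_H(\Phi-t)^+d\mu\le\kappa\,\mu(\Phi\ge t),\quad t\ge0 .
$$
Thus $I(0)\le\kappa$ and $I\le-\kappa I'$ a.e. It follows that
$I(t)\le\kappa e^{-t/\kappa}$, and $I=0$ if $\kappa=0$. Hence
$$
\int_He^{\tau\Phi^+}d\mu=1+\tau I(0)+\tau^2\int_0^\infty e^{\tau t}I(t)\,dt
\le\frac1{1-\tau\kappa}.
$$

(iii) By (ii) and \eqref{e5.1}, $\mu$ satisfies $(E_p)$ with $g_1=\Psi(x)$ and
$g_2=0$. Now apply Theorem \ref{t4.1}.
\end{proof}

\section{Non-uniqueness below the energy exponent}

We now show that the exponent $r+1$ in Theorems \ref{t4.1} and \ref{t5.1} cannot
be lowered.

\begin{Theorem}\label{t6.1}
Let $1<r<q<r+1$. There is an odd function $\Psi$ satisfying {\rm(H3)} with the
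following property. For every $D$ and every $C$ as in {\rm(H1)} there is an
infinitesimally invariant measure $\nu$ such that
\begin{enumerate}
\item[{\rm(i)}] $\int\exp(\tau\|x\|_q^q)\,\nu(dx)<\infty$ for all $\tau>0$, and
hence $N_0(\FC)\subset L^p(H,\nu)$ for all $p<\infty$;
\item[{\rm(ii)}] $\nu$ is not invariant for $(P_t)$;
\item[{\rm(iii)}] $(N_0,\FC)$ is not essentially $m$-dissipative on $L^p(H,\nu)$
for any $p\in[1,\infty)$.
\end{enumerate}
For $\Psi(s)=|s|^{r-1}s$ with $r>1$ the same holds for some $q\in(r,r+1)$.
\end{Theorem}

We prove this for every odd $\Psi$ satisfying (H3) for which there are $\ell>1$
and $m>0$ with
\begin{equation}\label{e6.1}
\Psi(\ell s)=\ell^r\Psi(s)\ \ (s\in\R),\qquad
\vartheta:=\frac{1+m}{\ell+m}\cdot
\frac{\Psi(\ell)+\Psi(m)}{\Psi(\ell)+\Psi(\ell m)}<\ell^{-q}.
\end{equation}
This covers both assertions. For the pure power and $\ell=2$,
$$
2^r\vartheta=\frac{1+m}{2+m}\cdot\frac{2^r+m^r}{1+m^r}
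=1-\frac1m+O(m^{-2}+m^{-r}),
$$
which is less than $1$ for large $m$. So \eqref{e6.1} holds for $q$ close to $r$.
For arbitrary $q\in(r,r+1)$, take $\ell$ with $\ell^{r+1-q}>9$, and $m=2$. Choose
$\Psi\in C^1[1,\ell]$ with $\Psi'>0$ and
$$
\Psi(1)=1,\quad\Psi(2)=\ell^r/2,\quad\Psi(\ell)=\ell^r,\quad
\Psi'(\ell)=\ell^{r-1}\Psi'(1),
$$
and extend it by scaling and oddness. Then $\Psi'(s)|s|^{1-r}$ is continuous,
positive and periodic in $\log|s|$, so (H3) holds. Moreover,
$\vartheta\le9\ell^{-r-1}<\ell^{-q}$.

Let $X$ be the stationary solution of \eqref{e1.1}. We look for a second solution
of the form $U=X+\Delta v$. Writing $\mathcal Dv:=(\Delta v,\partial_tv)$, we need
$(X,\Psi(X))+\mathcal Dv$ to lie on the graph of $\Psi$. For
$z=(z_1,z_2)\in\R^2$ put
$$
S(z):=|z_1|^q+|z_2|^{q/r},\qquad\rho(z):=|z_2-\Psi(z_1)|\,S(z)^{1-r/q}.
$$
These functions are continuous and even, and $\rho$ vanishes exactly on the
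graph. Both are multiplied by $\ell^q$ under the dilation
$\delta z:=(\ell z_1,\ell^rz_2)$. We have $\rho\le cS$ and
$S(z+z')\le c(S(z)+S(z'))$. Also, for every $\eta>0$ there is $c_\eta$ with
\begin{equation}\label{e6.2}
|\rho(z+z')-\rho(z)|\le\eta S(z)+c_\eta S(z').
\end{equation}
Indeed, by scaling we may assume $1\le S(z)+S(z')\le\ell^q$, and then
\eqref{e6.2} follows from uniform continuity.

A \emph{field} is a function on $\Omega\times(0,1]\times D$ which is measurable
for the product of the predictable and the Borel $\sigma$-fields. For a field
$g\ge0$ let
$$
[g]:=\inf\Bigl\{\tau>0:\ \E\int_0^1\exp\Bigl(\frac1\tau\int_Dg\,d\xi\Bigr)dt\le2\Bigr\}.
$$
This is an Orlicz norm of $\int_Dg\,d\xi$, so it is monotone, homogeneous and
countably subadditive. Dominated convergence holds for this norm if the
dominating function has all exponential moments. An $\R^2$-valued field $Z$ is
\emph{admissible} if $\int_DS(Z)\,d\xi$ has all exponential moments on
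$\Omega\times(0,1]$.

A \emph{cell} is a set $\Omega_i\times I_i\times B_i$ with $I_i=(s_i,t_i]$,
$\Omega_i\in\mathcal F_{s_i}$, and $B_i\subset D$ a dyadic cube. A field is
\emph{simple} if it is constant on each of finitely many disjoint cells and zero
elsewhere. Finite unions of cells form a ring generating the $\sigma$-field. So,
by truncation and approximation in measure, for admissible $Z$ there are simple
$\bar Z$ with $[S(Z-\bar Z)]$ arbitrarily small. We call $v$ \emph{elementary} if
it is a finite sum $\sum_i1_{\Omega_i}v_i$ over cells, with $v_i$ smooth and
compactly supported in the interior of $I_i\times B_i$. Such a $v$ is adapted.

\begin{Lemma}\label{l6.2}
Let $c_3$ be the constant of Lemma {\rm\ref{lA.1}}. For every admissible $Z$ and
$\varepsilon\in(0,1)$ there is an elementary $v$ with
$$
\|v\|_\infty+\|\nabla v\|_\infty\le\varepsilon,\qquad
[\rho(Z+\mathcal Dv)]\le\varepsilon,\qquad
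[S(\mathcal Dv)]\le c_3[\rho(Z)]+\varepsilon .
$$
\end{Lemma}
\begin{proof}
First let $Z$ be simple, with value $z^i$ on the $i$th cell. Let
$Q:=(0,1)^{1+d}$, and let $\theta_i\in C_c^\infty(Q)$ be given by
Lemma \ref{lA.1} for $z^i$ and a tolerance $\varepsilon'>0$. For $k\in\N$ let
$v_{i,k}$ be the sum of those functions
$$
(t,\xi)\mapsto k^{-2}\theta_i\bigl(k^2t+\sqrt2\,j_1-l,\ k\xi-j\bigr),
\qquad l\in\Z,\ j\in\Z^d,
$$
whose supports lie in the interior of $I_i\times B_i$. These supports are
disjoint, $\mathcal Dv_{i,k}$ is bounded uniformly in $k$, and $v_{i,k}$ and
$\nabla v_{i,k}$ tend to zero uniformly. By Weyl's theorem, the averages of a
continuous $1$-periodic function over $s+\sqrt2j_1$, $j_1=1,\dots,n$, converge to
its mean uniformly in $s$. Hence, for $t$ in the interior of $I_i$ and
$g\in C(\R^2)$,
$$
\int_{B_i}g(\mathcal Dv_{i,k}(t,\xi))\,d\xi\to\vol(B_i)\int_Qg(\mathcal D\theta_i)
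\quad\hbox{boundedly as }k\to\infty .
$$
Put $v_k:=\sum_i1_{\Omega_i}v_{i,k}$. Then
$\int_D\rho(Z+\mathcal Dv_k)d\xi$ and $\int_DS(\mathcal Dv_k)d\xi$ converge
boundedly a.e. Their limits are at most $\varepsilon'\vol D$ and
$c_3\int_D\rho(Z)d\xi+\varepsilon'\vol D$, respectively. So $v_k$ has the required
properties for small $\varepsilon'$ and large $k$.

For general $Z$, take a simple $\bar Z$ with $[S(Z-\bar Z)]\le1$, and let $v$ be
obtained for $\bar Z$ and $\varepsilon/2$. Then
$[S(\bar Z+\mathcal Dv)]\le c(1+[S(Z)])$, and \eqref{e6.2} gives
\begin{align*}
[\rho(Z+\mathcal Dv)]&\le\varepsilon/2+c\eta(1+[S(Z)])+c_\eta[S(Z-\bar Z)],\\
[\rho(\bar Z)]&\le[\rho(Z)]+\eta[S(Z)]+c_\eta[S(Z-\bar Z)].
\end{align*}
It remains to choose first $\eta$ and then $[S(Z-\bar Z)]$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6.1}]
Let $\mu$ be the invariant measure and $X$ the solution with initial law $\mu$.
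Since $q<r+1$, \eqref{e5.1} and \eqref{e5.2} show that $Z_0:=(X,\Psi(X))$ is
admissible. Fix $v_0\in C_c^\infty((0,1)\times D)$ such that both numbers
\begin{equation}\label{e6.3}
\int_0^1(v_0(t),e_1)\,dt,\qquad\int_0^1e^{-t}(v_0(t),e_1)\,dt
\end{equation}
are nonzero. Let $\varepsilon\in(0,1)$. Define $Z_{k+1}:=Z_k+\mathcal Dv_k$ for
$k\ge0$, where for $k\ge1$ the function $v_k$ is given by Lemma \ref{l6.2} for
$Z_k$ and $\varepsilon2^{-k}$. Each $Z_k$ is admissible, because each
$\mathcal Dv_k$ is bounded. Also $[\rho(Z_k)]\to0$ and
$[S(\mathcal Dv_k)]\le c2^{-k}$. We have
$$
S\Bigl(\sum_{k\ge n}|\mathcal Dv_k|\Bigr)\le c\sum_{k\ge n}k^{2q}S(\mathcal Dv_k),
\quad n\ge1,
$$
with absolute values taken componentwise. So $Z_k$ converges a.e.\ to a field $Z$
with $[S(Z-Z_k)]\to0$. It follows that $Z$ is admissible, and $\rho(Z)=0$ a.e.\
by Fatou's lemma.

The series $v:=\sum_{k\ge0}v_k$ converges uniformly together with its spatial
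gradient. Thus $v$ is a continuous adapted $H^1_0(D)$-valued process with
$v(0)=v(1)=0$, and $\mathcal Dv=Z-Z_0$ in distributions. Therefore
$U:=X+\Delta v$ is a continuous adapted $H$-valued process with
$$
U_0=X_0,\qquad U_1=X_1,\qquad Z=(U,\Psi(U)),\qquad
\partial_tv=\Psi(U)-\Psi(X).
$$
Since $\langle U_t,e_k\rangle=\langle X_t,e_k\rangle-(v(t),e_k)$, the process $U$
also satisfies \eqref{e2.3} on $[0,1]$. Let $\mu_t$ be the law of $U_t$, so that
$\mu_0=\mu_1=\mu$, and define
$$
\nu:=\frac12\Bigl(\mu+\int_0^1\mu_t\,dt\Bigr),\qquad
\sigma:=\int_0^1e^{-t}(\mu_t-\mu)\,dt .
$$
Assertion (i) holds because $Z_0$ and $Z$ are admissible and
$|N_0\varphi(x)|\le c_\varphi(1+\|x\|_q^r)$. It\^o's formula for $\varphi(U_t)$ and
$\varphi(X_t)$ gives
$$
\int_HN_0\varphi\,d\nu=0,\qquad\int_H(\varphi-N_0\varphi)\,d\sigma=0,
\qquad\varphi\in\FC .
$$
Moreover, $\int\langle x,e_1\rangle\,d(\mu_t-\mu)=-\E(v(t),e_1)$ and
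$\|v-v_0\|_\infty\le\varepsilon$. For small $\varepsilon$, \eqref{e6.3} therefore
gives $\nu\ne\mu$ and $\sigma\ne0$. Now (ii) follows from the uniqueness in
Theorem \ref{t5.1}. Since $|\sigma|\le2\nu$, the density $d\sigma/d\nu$ is a
nonzero bounded function annihilating the range of $1-N_0$. This proves (iii).
\end{proof}

\begin{Remark}
{\em For $C=0$ we have $X=0$, and $\Omega$ can be taken to be a point. We then
obtain, for every $r>1$, a nonzero very weak solution of
$\partial_tU=\Delta(|U|^{r-1}U)$ with zero initial and boundary data. It belongs
to $C([0,1];H)\cap L^q((0,1)\times D)$ for some $q>r$. It changes sign, since
$\partial_tv=\Psi(U)$ and $v(0)=v(1)=0$.}
\end{Remark}

\appendix
\section*{Appendix. Staircase laminates}
\setcounter{section}{1}\setcounter{Theorem}{0}\setcounter{equation}{0}

We keep the notation of \S6 and assume \eqref{e6.1}.

\begin{Lemma}\label{lA.1}
There is $c_3>0$ such that for all $z\in\R^2$ and $\varepsilon>0$ there is
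$\theta\in C_c^\infty(Q)$ with
$$
\int_Q\rho(z+\mathcal D\theta)\le\varepsilon,\qquad
\int_QS(\mathcal D\theta)\le c_3\rho(z)+\varepsilon .
$$
\end{Lemma}
\begin{proof}
To \emph{split} an atom of a measure on $\R^2$ means to replace it by two atoms
on the same horizontal or vertical line, preserving mass and barycentre. A
\emph{laminate} with barycentre $z$ is a measure obtained from the unit mass at
$z$ by finitely many splittings.

\emph{Step 1.} Every such laminate is a weak limit of laws of
$z+\mathcal D\theta$ under Lebesgue measure on $Q$, with
$\theta\in C_c^\infty(Q)$ and $\mathcal D\theta$ uniformly bounded. We argue by
induction on the number of splittings. Suppose the atom $z'$ is to be split. Let
$O\subset Q$ be the open set on which the function $z+\mathcal D\theta$
constructed so far is close to $z'$. The splitting is described by a centred
two-point law on $\R$. Choose a smooth $1$-periodic $g$ of mean zero, with values
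between these two points and with law close to the given one. Take periodic
$g_{(1)},g_{(2)}$ with $g_{(1)}'=g_{(2)}''=g$, and $\chi\in C_c^\infty(O)$ with
$0\le\chi\le1$ and $\chi=1$ on most of $O$. Then, uniformly as $k\to\infty$,
\begin{align*}
\mathcal D\bigl(k^{-2}g_{(2)}(k\xi_1)\chi\bigr)&=(g(k\xi_1)\chi,\,0)+O(1/k),\\
\mathcal D\bigl(k^{-1}g_{(1)}(kt)\chi\bigr)&=(0,\,g(kt)\chi)+O(1/k).
\end{align*}
For large $k$, adding the first function to $\theta$ realizes a horizontal
splitting to any prescribed accuracy, and adding the second realizes a vertical
one.

It therefore suffices to find a laminate $\mathfrak m$ with barycentre $z$ such
that
\begin{equation}\label{eA.1}
\int\rho\,d\mathfrak m\le\varepsilon/2,\qquad
\int S(z'-z)\,\mathfrak m(dz')\le c_3\rho(z).
\end{equation}

\emph{Step 2.} Let $z^0:=(1,-\Psi(m))$. Split $z^0$ horizontally into the point
$(-m,-\Psi(m))$ of the graph and the point $(\ell,-\Psi(m))$. Split the latter
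vertically into the point $(\ell,\Psi(\ell))$ of the graph and
$(\ell,-\Psi(\ell m))=\delta z^0$. The mass at $\delta z^0$ is exactly the number
$\vartheta$ in \eqref{e6.1}. Repeat this at
$\delta z^0,\dots,\delta^{n-1}z^0$. The resulting laminate $\mathfrak m_n$ is
carried by the graph, apart from the mass $\vartheta^n$ at $\delta^nz^0$. Since
$\vartheta\ell^q<1$,
$$
\int\rho\,d\mathfrak m_n=(\vartheta\ell^q)^n\rho(z^0)\to0,\qquad
\int S\,d\mathfrak m_n\le c\sum_{j\ge0}(\vartheta\ell^q)^j<\infty .
$$

\emph{Step 3.} If $z$ is on the graph, take the unit mass at $z$. Otherwise, by
symmetry and scaling, we may assume $z_2<\Psi(z_1)$ and
$s_0\le S(z)\le\ell^qs_0$. Here $s_0>0$ is fixed so small that this forces
$|z_1|<\min\{1,m/2\}$ and $|z_2|<\Psi(m)$. Split $z$ vertically into
$(z_1,\Psi(z_1))$ and $(z_1,-\Psi(m))$. The second point receives the mass
$$
\frac{\Psi(z_1)-z_2}{\Psi(z_1)+\Psi(m)}\le c\rho(z).
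$$
Split it horizontally into $(-m,-\Psi(m))$ and $z^0$, and continue from $z^0$ as
in Step 2. For large $n$ the first inequality in \eqref{eA.1} holds. In the
second integral, the atom $(z_1,\Psi(z_1))$ contributes at most
$|z_2-\Psi(z_1)|^{q/r}\le c\rho(z)$. The other atoms contribute at most
$c\rho(z)(1+\int S\,d\mathfrak m_n)\le c\rho(z)$. This proves \eqref{eA.1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS08} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr., {\it Convex
integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5), {\bf 7}, 1--50, 2008.

\bibitem{BBDR06} V. Barbu, V.I. Bogachev, G. Da Prato and M. R\"ockner, {\it Weak
solutions to the stochastic porous media equation via Kolmogorov equations: the
degenerate case}, J. Funct. Anal., {\bf 237}, 54--75, 2006; arXiv:math/0512266.

\bibitem{BD06} V. Barbu and G. Da Prato, {\it Ergodicity for nonlinear stochastic
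equations in variational formulation}, Appl. Math. Optim., {\bf 53}, 121--139,
2006.

\bibitem{BDR16} V. Barbu, G. Da Prato and M. R\"ockner, {\it Stochastic porous
media equations}, Lecture Notes in Math. 2163, Springer, 2016.

\bibitem{BDR04} V.I. Bogachev, G. Da Prato and M. R\"ockner, {\it Invariant
measures of generalized stochastic porous medium equations}, Dokl. Math.,
{\bf 69}, 321--325, 2004.

\bibitem{BDR11} V.I. Bogachev, G. Da Prato and M. R\"ockner, {\it Uniqueness for
solutions of Fokker--Planck equations on infinite dimensional spaces}, Comm.
Partial Differential Equations, {\bf 36}, 925--939, 2011.

\bibitem{CT22} M. Colombo and R. Tione, {\it Non-classical solutions of the
$p$-Laplace equation}, arXiv:2201.07484.

\bibitem{CIL92} M.G. Crandall, H. Ishii and P.-L. Lions, {\it User's guide to
viscosity solutions of second order partial differential equations}, Bull. Amer.
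Math. Soc., {\bf 27}, 1--67, 1992.

\bibitem{CKSS96} M.G. Crandall, M. Kocan, P. Soravia and A. \'Swi\c{e}ch, {\it On
the equivalence of various weak notions of solutions of elliptic PDEs with
measurable ingredients}, in Pitman Res. Notes Math. Ser. 350, Longman, 136--162,
1996.

\bibitem{DR02} G. Da Prato and M. R\"ockner, {\it Singular dissipative stochastic
equations in Hilbert spaces}, Probab. Theory Relat. Fields, {\bf 124}, 261--303,
2002.

\bibitem{DR04} G. Da Prato and M. R\"ockner, {\it Weak solutions to stochastic
porous media equations}, J. Evol. Equ., {\bf 4}, 249--271, 2004.

\bibitem{DRRW06} G. Da Prato, M. R\"ockner, B.L. Rozovskii and F.-Y. Wang,
{\it Strong solutions of stochastic generalized porous media equations:
existence, uniqueness, and ergodicity}, Comm. Partial Differential Equations,
{\bf 31}, 277--291, 2006.

\bibitem{D20} M. Dieckmann, {\it A restricted superposition principle for
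(non-)linear Fokker--Planck--Kolmogorov equations on Hilbert spaces},
arXiv:2008.02390.

\bibitem{DL26} H. Dong and Z. Li, {\it On one-space dimensional parabolic
equations with measurable coefficients: Sobolev estimates and the Alexandrov
maximum principle}, arXiv:2609.25568.

\bibitem{E99} A. Eberle, {\it Uniqueness and non-uniqueness of semigroups
generated by singular diffusion operators}, Lecture Notes in Math. 1718,
Springer, 1999.

\bibitem{EG92} L.C. Evans and R.F. Gariepy, {\it Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{F03} D. Faraco, {\it Milton's conjecture on the regularity of solutions
to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 20},
889--909, 2003.

\bibitem{IS92} T. Iwaniec and C. Sbordone, {\it On the integrability of the
Jacobian under minimal hypotheses}, Arch. Rational Mech. Anal., {\bf 119},
129--143, 1992.

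\bibitem{L93} J.L. Lewis, {\it On very weak solutions of certain elliptic
systems}, Comm. Partial Differential Equations, {\bf 18}, 1515--1537, 1993.

\bibitem{LR15} W. Liu and M. R\"ockner, {\it Stochastic partial differential
equations: an introduction}, Springer, 2015.

\bibitem{MS20} C. Marinelli and L. Scarpa, {\it Ergodicity and Kolmogorov
equations for dissipative SPDEs with singular drift: a variational approach},
Potential Anal., {\bf 52}, 69--103, 2020.

\bibitem{MSv03} S. M\"uller and V. \v Sver\'ak, {\it Convex integration for
Lipschitz mappings and counterexamples to regularity}, Ann. of Math., {\bf 157},
715--742, 2003.

\bibitem{N26} H. Nagoji, {\it Maximal dissipativity for the Dirichlet operator
associated to the dynamical $\Phi^4$ model on the plane}, arXiv:2611.19677.

\bibitem{RW07} M. R\"ockner and F.-Y. Wang, {\it Concentration of invariant
measures for stochastic generalized porous media equations}, Infin. Dimens. Anal.
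Quantum Probab. Relat. Top., {\bf 10}, 397--409, 2007.

\bibitem{T16} D. Trevisan, {\it Well-posedness of multidimensional diffusion
processes with weakly differentiable coefficients}, Electron. J. Probab.,
{\bf 21}, no.~22, 2016.

\bibitem{V07} J.L. V\'azquez, {\it The porous medium equation. Mathematical
theory}, Oxford University Press, 2007.

\bibitem{W07} F.-Y. Wang, {\it Harnack inequality and applications for stochastic
generalized porous media equations}, Ann. Probab., {\bf 35}, 1333--1350, 2007.

\end{thebibliography}
\end{document}
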